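\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harmonic functions and polynomial growth]{A short proof of the
theorems of Kleiner and Gromov on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, on a group of weakly polynomial growth,
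the harmonic functions of any fixed polynomial growth rate form a
finite dimensional space. The main step is Bessel's inequality,
applied to averages over balls. No covering argument, mean value
inequality or entropy estimate is needed. We deduce Gromov's theorem
from this and the Milnor--Wolf theorem on solvable groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

\begin{definition}
Let $G$ be a group with a finite symmetric generating set $S$. Write
$|x|$ for the word length, $B(R)=\{x\in G:|x|\leq R\}$, and
$V(R)=|B(R)|$. We say that $G$ has {\bf weakly polynomial growth},
with {\bf exponent} $D\geq 0$, if
\begin{equation}
\label{eqngrowth}
\liminf_{R\to\infty}\;\frac{V(R)}{R^D}<\infty .
\end{equation}
A function $u:G\to\R$ is {\bf harmonic} if
$$
\Delta u(x):=\sum_{s\in S}\big(u(xs)-u(x)\big)
$$
vanishes identically. It has {\bf polynomial growth at most $d$} if
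$|u(x)|\leq C(1+|x|)^d$ for some $C=C(u)$ and all $x\in G$.
\end{definition}

Our purpose is to simplify the proof of the following theorem.
Colding--Minicozzi obtained it with the help of Gromov's theorem, and
Kleiner found the first proof independent of that result.

\begin{theorem}[\cite{CM,Kle}]
\label{thmmain}
Suppose $G$ has weakly polynomial growth. Then for every finite
symmetric generating set and every $d\in[0,\infty)$, the harmonic
functions of polynomial growth at most $d$ form a finite dimensional
vector space.
\end{theorem}

As in \cite{Kle}, there are two consequences. The second is Gromov's
theorem, in the stronger form due to van den Dries and Wilkie.

\begin{corollary}
\label{correp}
Every infinite group of weakly polynomial growth has a homomorphism
to some $GL(n,\R)$ whose image is infinite.
\end{corollary}

\begin{corollary}[\cite{Gro,DW}]
\label{corgromov}
Every group of weakly polynomial growth has a nilpotent subgroup of
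finite index.
\end{corollary}

The proof of Theorem \ref{thmmain}, in Sections \ref{sectrace} and
\ref{secmain}, uses only summation by parts and linear algebra. The
one substantial result quoted in the paper is the Milnor--Wolf
theorem, which is used at the very end of the proof of Corollary
\ref{corgromov}.

\begin{remark}
Several simplifications of \cite{Kle} are known. Shalom and Tao
\cite{ST,Tao} made the argument more elementary and quantitative,
while keeping its Poincar\'e inequality and its covering step. Ozawa
\cite{Oza} proved Corollary \ref{corgromov} without Theorem
\ref{thmmain}, using reduced cohomology, the spectral theorem and the
entropy of random walks. Building on this, Eberhard and Manners
\cite{EM} recently gave a short entropy proof of Theorem
\ref{thmmain} for Lipschitz functions. They note that they do not
know how to extend it to arbitrary polynomial growth. The argument
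below treats all $d$ at once and involves no probability. Unlike
\cite{EM}, it does not give a sharp bound on the dimension.
\end{remark}

\subsection{Sketch of the proofs}
Theorem \ref{thmmain} rests on one inequality, valid in every
finitely generated group. If $u_1,\ldots,u_k$ are harmonic and
orthonormal in $\ell^2(B(3R))$, and $r\leq R$, then
\begin{equation}
\label{eqnintro}
\frac1k\sum_{i=1}^k\;\sum_{x\in B(R)}u_i(x)^2
\;\leq\;\frac2k\,\frac{V(R)}{V(r)}+2|S|\,\frac{r^2}{R^2}.
\end{equation}
To see this, replace $u_i(x)$ by the average of $u_i$ over the
$r$-ball about $x$. Harmonicity makes the error small, which accounts
for the second term. By Bessel's inequality the squares of the
averages add up to at most $1/V(r)$, however large $k$ is, and this
accounts for the first.

If $k$ is large and $r/R$ is small, (\ref{eqnintro}) says that either
$V(R)/V(r)$ is large, or the Gram determinant of the $u_i$ increases
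by a large factor between the radii $R$ and $3R$. The growth
hypotheses provide a radius where neither happens.

For comparison, the proof in \cite{Kle} establishes a Poincar\'e
inequality on balls, finds two doubling scales at a controlled
distance, builds a cover of bounded cardinality and multiplicity, and
extracts a subspace of functions with a doubling property. Averaging
about every point makes the cover and the Poincar\'e inequality on
balls unnecessary. As a result the error term in (\ref{eqnintro})
contains no volume ratio, so no doubling is required at the small
scale. Summing over a basis removes the need to pass to a subspace.

For the corollaries, we let $G$ act by translations on its Lipschitz
harmonic functions, and then run Gromov's induction.

\subsection{Acknowledgements}
The use of Gram determinants is due to Colding--Minicozzi \cite{CM},
and the idea of controlling the determinant and the volume together
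is Kleiner's \cite{Kle}. The comparison of the determinant with a
trace comes from Li \cite{Li}; see Remark \ref{remsources}. What is
new here is the proof of Theorem \ref{thmmain} by way of
(\ref{eqnintro}). Sections \ref{secrep} and \ref{secgromov} and the
appendix adapt arguments from \cite{Gro,Mil,DW,ST,Tao}, and are
included to make the route to Gromov's theorem complete.

\section{A trace inequality for harmonic functions}
\label{sectrace}

No growth assumption is made in this section. We write $\|\cdot\|$
for the norm of $\ell^2(G)$, and $\|\cdot\|_R$ for that of
$\ell^2(B(R))$. Since $S$ is symmetric, for any function $u$ and any
finitely supported $\psi$ we have
\begin{equation}
\label{eqnparts}
\sum_{x\in G,\,s\in S}\big(u(xs)-u(x)\big)\big(\psi(xs)-\psi(x)\big)
=-2\sum_{x\in G}\psi(x)\,\Delta u(x).
\end{equation}

\begin{theorem}
\label{thmtrace}
Let $1\leq r\leq R$ be integers, and let $u_1,\ldots,u_k$ be harmonic
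functions which are orthonormal in $\ell^2(B(3R))$. Then
$$
\sum_{i=1}^k\|u_i\|_R^2\;\leq\;
2\,\frac{V(R)}{V(r)}+2k\,|S|\,\frac{r^2}{R^2}.
$$
\end{theorem}

\begin{proof}
Put $Mu(x)=\frac{1}{V(r)}\sum_{g\in B(r)}u(xg)$. For $x\in B(R)$,
this is the inner product in $\ell^2(B(3R))$ of $u$ with
$\one_{xB(r)}/V(r)$, a vector of squared norm $1/V(r)$. Bessel's
inequality gives $\sum_i (Mu_i(x))^2\leq 1/V(r)$, and so
\begin{equation}
\label{eqnbessel}
\sum_{i=1}^k\|Mu_i\|_R^2\leq \frac{V(R)}{V(r)}.
\end{equation}

Now let $u$ be one of the $u_i$, and set $w=\phi u$, where
$$
\phi(x)=\min\big(1,\max(0,\,3-|x|/R)\big).
$$
Expanding both sides shows that, with $\psi=\phi^2u$,
\begin{align*}
\big(w(y)-w(x)\big)^2={}&u(x)u(y)\big(\phi(y)-\phi(x)\big)^2\\
&+\big(u(y)-u(x)\big)\big(\psi(y)-\psi(x)\big).
\end{align*}
Take $y=xs$ and sum over $x$ and $s$. The last term sums to zero by
(\ref{eqnparts}). The quantity $|\phi(xs)-\phi(x)|$ is at most $1/R$,
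and vanishes unless both $x$ and $xs$ lie in $B(3R)$. Since
$\|u\|_{3R}=1$, the Cauchy--Schwarz inequality yields
$$
\sum_{s\in S}\|w(\cdot\,s)-w\|^2\leq \frac{|S|}{R^2}.
$$
Right translations are isometries of $\ell^2(G)$. Writing $g\in B(r)$
as a product of at most $r$ generators, we therefore get
$\|w(\cdot\,g)-w\|\leq \sqrt{|S|}\,r/R$ from the triangle inequality.
Average over $g$, and note that $w=u$ on $B(2R)$. This gives
\begin{equation}
\label{eqnerror}
\|Mu-u\|_R\leq\|Mw-w\|\leq\sqrt{|S|}\;\frac rR .
\end{equation}
The theorem follows from (\ref{eqnbessel}) and (\ref{eqnerror}),
because $\|u_i\|_R^2\leq 2\|Mu_i\|_R^2+2\|Mu_i-u_i\|_R^2$.
\end{proof}

\begin{remark}
\label{remsources}
The cutoff computation is the usual Caccioppoli estimate, and the
passage from it to (\ref{eqnerror}) is the pseudo-Poincar\'e
inequality of Coulhon and Saloff-Coste \cite{CS}. Li \cite{Li} bounds
the same trace by estimating $\sum_iu_i(x)^2$ with a mean value
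inequality. Hua and Jost \cite{HJ} carry this out on Cayley graphs,
but obtain the mean value inequality from Gromov's theorem and Moser
iteration. Bai, Cheng and Hua \cite{BCH} prove a weighted one under a
curvature hypothesis, and use it at a radius where volume and
determinant are both controlled. The point above is that for $Mu_i$,
unlike $u_i$, the pointwise bound is automatic.
\end{remark}

\section{The proof of Theorem \ref{thmmain}}
\label{secmain}

Let $\V$ be a space of harmonic functions of finite dimension
$k\geq1$. Fix a basis, let $Q_R$ be its Gram matrix in
$\ell^2(B(R))$, and put
$$
q(R)=(\det Q_R)^{1/k}.
$$
The matrices $Q_R$ are positive semidefinite and nondecreasing in
$R$, and their kernels have trivial intersection. Hence $q$ is
nondecreasing, and positive for large $R$. As in \cite{Kle}, we prove
a more precise statement than Theorem \ref{thmmain}.

\begin{theorem}
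\label{thmbound}
Suppose that $a\geq 0$ and
\begin{equation}
\label{eqnhyp}
\liminf_{R\to\infty}\;\frac{V(R)\,q(R)}{R^a}<\infty .
\end{equation}
Put $A=3^{a+1}$, and let $m\geq1$ be an integer with $9^m\geq 4|S|A$.
Then $k\leq 4A^{m+1}$.
\end{theorem}

If the functions in $\V$ have polynomial growth at most $d$, then
$q(R)\leq\frac1k\tr Q_R\leq C\,V(R)(1+R)^{2d}$. So (\ref{eqngrowth})
implies (\ref{eqnhyp}) with $a=2D+2d$. The resulting bound on $k$
does not depend on $\V$, and Theorem \ref{thmmain} follows.

\subsection{Choosing a radius}
For large $n$, consider the positive numbers
$$
p_n=q(3^n)^m\;V(3^{n-1})\,V(3^{n-2})\cdots V(3^{n-m}).
$$
Rounding the radii in (\ref{eqnhyp}) down to powers of $3$, we see
that for some constant $C$ and infinitely many $n$,
$$
p_n\leq\big(q(3^n)V(3^n)\big)^m\leq C\,3^{amn}.
$$
Thus $\liminf p_n/A^{mn}=0$, so $p_{n+1}\leq A^mp_n$ for arbitrarily
large $n$. Fix such an $n$, and let $R=3^n$ and $r=3^{n-m}$. Then
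$$
\left(\frac{q(3R)}{q(R)}\right)^m\frac{V(R)}{V(r)}
=\frac{p_{n+1}}{p_n}\leq A^m .
$$
Both factors on the left are at least $1$, and hence
\begin{equation}
\label{eqnscale}
\frac{q(3R)}{q(R)}\leq A,\qquad \frac{V(R)}{V(r)}\leq A^m .
\end{equation}

\subsection{Comparing the determinant with the trace}
The ratio $q(R)/q(3R)$ does not depend on the basis of $\V$, so we
may compute it in a basis $u_1,\ldots,u_k$ which is orthonormal in
$\ell^2(B(3R))$. Apply the arithmetic-geometric mean inequality to
the eigenvalues of $Q_R$ in this basis. Together with Theorem
\ref{thmtrace} and (\ref{eqnscale}), it gives
$$
\frac1A\leq\frac{q(R)}{q(3R)}
\leq\frac1k\sum_{i=1}^k\|u_i\|_R^2
\leq\frac{2A^m}{k}+\frac{2|S|}{9^m}
\leq\frac{2A^m}{k}+\frac1{2A}.
$$
Therefore $k\leq 4A^{m+1}$. This proves Theorems \ref{thmbound} and
\ref{thmmain}.
\qed

\begin{remark}
In \cite{Kle}, harmonic functions are extended affinely over the
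edges of the Cayley graph, and $Q_R$ is defined by integration. An
affine function on $[0,1]$ satisfies
$u(0)^2+u(1)^2\leq 6\int_0^1u^2$, so Theorem \ref{thmbound} holds
with that definition as well.
\end{remark}

\section{Proof of Corollary \ref{correp} using Theorem \ref{thmmain}}
\label{secrep}

Let $G$ be an infinite group of weakly polynomial growth. Let $\cL$
be the space of harmonic functions $u$ whose Lipschitz constant
$\sup_{x,s}|u(xs)-u(x)|$ is finite. The next lemma is obtained in
\cite{Kle} from a theorem of Mok and Korevaar--Schoen. Following
\cite[Section 6]{ST}, we prove it by taking a limit of almost
harmonic functions.

\begin{lemma}
\label{lemexist}
The space $\cL$ contains a nonconstant function.
\end{lemma}

\begin{proof}
The functions $v$ with
$\E(v)=\frac12\sum_{x,s}(v(xs)-v(x))^2<\infty$, taken modulo
constants, form a Hilbert space with norm $\sqrt{\E}$. Given an
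integer $R\geq0$, choose a translate $gB(R)$ disjoint from $B(R)$,
and let $f=\one_{B(R)}-\one_{gB(R)}$. The functional
$v\mapsto\sum_x f(x)v(x)$ is a finite sum of differences of $v$ along
edges. It is therefore bounded, and is represented by some $u_R$. By
(\ref{eqnparts}), $\Delta u_R=-f$.

Since $\E(u_R)<\infty$, the Lipschitz constant $L_R$ of $u_R$ is
finite, and is attained on an edge at some vertex $x_R$. When we sum
$\Delta u_R=-1$ over $B(R)$, the interior edges cancel, leaving
$$
V(R)\leq L_R\,|S|\,\big(V(R+1)-V(R)\big).
$$
If the $L_R$ were bounded, $V$ would grow exponentially. So
$L_R\to\infty$ along a subsequence. The functions
$$
v_R(x)=\frac{u_R(x_Rx)-u_R(x_R)}{L_R}
$$
are $1$-Lipschitz, with $v_R(e)=0$, $\max_{s\in S}|v_R(s)|=1$, and
$|\Delta v_R|\leq1/L_R$. A further subsequence converges pointwise,
and its limit is a nonconstant element of $\cL$.
\end{proof}

By Theorem \ref{thmmain}, $\cL$ is finite dimensional, and $G$ acts
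on it linearly by $(g\cdot u)(x)=u(g^{-1}x)$. Moreover,
\begin{equation}
\label{eqnnofix}
\text{no finite index subgroup fixes a nonconstant $u\in\cL$.}
\end{equation}
Indeed, such a $u$ would take finitely many values, whereas a
harmonic function which attains its maximum is constant. In view of
Lemma \ref{lemexist}, the kernel of $G\to GL(\cL)$ has infinite
index.
\qed

\section{Proof of Corollary \ref{corgromov}}
\label{secgromov}

Condition (\ref{eqngrowth}), with a given $D$, is independent of the
generating set, and passes to quotients and to finitely generated
subgroups. This is because in each case the new growth function is at
most $V(CR)$ for some constant $C$.

The Milnor--Wolf theorem \cite{Mil,Wol} states that a finitely
generated solvable group is either virtually nilpotent, or satisfies
$V(R)\geq c^R$ for some $c>1$ and all integers $R\geq0$. So it is
enough to show that a group $G$ with integer exponent $D$ is
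virtually solvable. We use induction on $D$, as in \cite{Gro,DW}.
Finite groups are virtually solvable, and this covers $D=0$. Assume
then that $G$ is infinite and $D\geq1$.

\subsection{Mapping onto $\Z$}
The Lipschitz constant is a $G$-invariant norm on the finite
dimensional space $\cL/\R$. By Lemma \ref{lemisom}, the image $H$ of
$G$ in $GL(\cL/\R)$ is virtually nilpotent. If $H$ is infinite, it
has a finite index subgroup which maps onto $\Z$, since every
infinite finitely generated nilpotent group maps onto $\Z$.

If $H$ is finite, let $G_0$ be the kernel of $G\to H$, and take a
nonconstant $u\in\cL$. For $g\in G_0$, the difference $u(gx)-u(x)$
does not depend on $x$. It defines a homomorphism $G_0\to\R$, which
is nonzero by (\ref{eqnnofix}). The image is finitely generated, so
it is free abelian and maps onto $\Z$.

In either case, after replacing $G$ by a finite index subgroup, we
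have a surjection $\alpha:G\to\Z$. Let $K$ be its kernel, and choose
$t\in G$ with $\alpha(t)=1$.

\subsection{Passing to the kernel}
The group $K$ is generated by the elements $b_j=t^jbt^{-j}$, where
$j\in\Z$ and $b=st^{-\alpha(s)}$ for some $s\in S$. Fix $b$. The
$2^n$ products
$$
b_1^{i_1}\cdots b_n^{i_n}=tb^{i_1}\,tb^{i_2}\cdots tb^{i_n}\,t^{-n},
\qquad i_1,\ldots,i_n\in\{0,1\},
$$
have length $O(n)$, so for some $n$ two of them coincide. If $j$ is
the last place where their exponents differ, then
$b_j\in\langle b_1,\ldots,b_{j-1}\rangle$. Conjugating repeatedly by
$t$ shows that this subgroup contains $b_l$ for all $l\geq1$. The
same reasoning applies to $t^{-1}$, so $K$ is finitely generated.

Now generate $G$ by $t^{\pm1}$ together with generators of $K$. The
cosets $t^jK$ are disjoint, so the growth functions satisfy
$V_G(2R)\geq R\,V_K(R)$. Hence $K$ has exponent $D-1$, and by
induction it has a solvable subgroup of finite index. Intersecting
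the finitely many subgroups of $K$ of that index, we obtain a
solvable finite index subgroup $K'\subset K$ which is normal in $G$.
Then $K'\langle t\rangle$ is solvable and has finite index in $G$.
\qed

\appendix

\section{Groups of linear isometries}

The following lemma is a consequence of Tits' alternative \cite{Tit}
and the Milnor--Wolf theorem. We give a direct proof, which is a form
of the commutator argument of Shalom and Tao \cite{ST,Tao}.

\begin{lemma}
\label{lemisom}
Let $H$ be a finitely generated group of linear isometries of a
finite dimensional normed space. If $H$ has weakly polynomial growth,
then it is virtually nilpotent.
\end{lemma}

\begin{proof}
Let $\delta(g)$ be the operator norm of $g-1$. Then
$\delta(g^{-1})=\delta(g)$ and $\delta(gh)\leq\delta(g)+\delta(h)$.
The identities
\begin{gather*}
gh-hg=(g-1)(h-1)-(h-1)(g-1),\\
g^i-1=i(g-1)+\sum_{j=1}^{i-1}(g^j-1)(g-1)
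\end{gather*}
show that $\delta([g,h])\leq2\delta(g)\delta(h)$, and that
$\delta(g^i)\geq\delta(g)$ whenever $i\geq1$ and $i\,\delta(g)\leq2$.

Let $D$ be an integer exponent for $H$, and put $N=2^{D+1}$ and
$\eps=1/(10N)$. Let $H'$ be the subgroup generated by
$U=\{g\in H:\delta(g)<\eps\}$. Elements of distinct cosets of $H'$
are at least $\eps$ apart, and $H$ is a bounded subset of a finite
dimensional space. So $H'$ has finite index, and is therefore
generated by a finite symmetric set $T\subset U$.

Suppose $H'$ is not nilpotent. Then for every $m$ there are
$t_1,\ldots,t_m\in T$ such that the iterated commutators $g_1=t_1$
and $g_j=[g_{j-1},t_j]$, $2\leq j\leq m$, are all nontrivial. They
satisfy $\delta(g_j)\leq2\eps\,\delta(g_{j-1})$, and $g_j$ has
$T$-length at most $2^{j+1}$.

We claim that the $N^m$ products $g_1^{i_1}\cdots g_m^{i_m}$ with
$0\leq i_j<N$ are distinct. If two of them were equal, with exponents
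first differing in place $j$, by $i\geq1$, we would have
$$
\delta(g_j)\leq\delta(g_j^i)\leq2N\sum_{l>j}\delta(g_l)
\leq\frac{4N\eps}{1-2\eps}\,\delta(g_j)\leq\frac12\,\delta(g_j),
$$
which is impossible since $g_j\neq1$. Thus, for every $m$, the ball
of radius $4N\cdot2^m$ in $H'$ has at least $2^{m(D+1)}$ elements.
This contradicts the fact that $H'$ has exponent $D$.
\end{proof}

\end{document}
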